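# A short proof that degree Turán densities of single hypergraphs generate every real number field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao and Yang proved that, for all $k\ge3$ and $1\le\ell<k$, every real number field is generated by $\ell$-degree Turán densities of single $k$-graphs arbitrarily close to $1$. We give a short elementary proof. Its main new ingredient converts an arbitrary finite forbidden family into a single forbidden hypergraph, changing the density in an explicit way. Two constructions of finite families complete the proof.

## 1. Introduction

Fix $k\ge3$ and $1\le\ell<k$, and put $s=k-\ell$. For an $n$-vertex $k$-graph $H$, let $\delta_\ell(H)$ be the least number of edges containing an $\ell$-set, and let $\bar\delta(H)=\delta_\ell(H)/\binom{n-\ell}{s}$. Forbidden families are nonempty, and each member has an edge. The *$\ell$-degree Turán density* $\pi_\ell(\mathcal F)$ is the limit, as $n\to\infty$, of the maximum of $\bar\delta(H)$ over $\mathcal F$-free $k$-graphs on $n$ vertices. The limit exists by [5, Proposition 1.5].

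**Theorem 1** (Xiao and Yang [8]). *Let $K\subset\mathbb R$ be a number field. For every $\varepsilon>0$ there is a single finite $k$-graph $F$ with $1-\varepsilon<\pi_\ell(F)<1$ and $\mathbb Q(\pi_\ell(F))=K$.*

Earlier, Baber and Talbot [2] and Pikhurko [7] found finite families with irrational ordinary Turán density, which is the case $\ell=1$. Liu and Pikhurko [4] obtained arbitrarily large algebraic degree. Ai, Ding, Liu and Yang [1] did so with single hypergraphs, for $\ell=1$ and for $k/2\le\ell\le k-2$.

To our knowledge, [8] contains the only previous proof of Theorem 1. It treats $\ell=1$, $\ell=k-1$, three intermediate ranges and $(k,\ell)=(4,2)$ separately. It passes from families to single hypergraphs through three conversion theorems, each with a colourability hypothesis. These rest on Fourier-type stability estimates in product spaces and the lopsided local lemma, and one also needs affine geometry over $\mathbb F_4$. Its finite families use random tensor estimates, a matrix Chernoff bound, perturbed circulant systems and Pikhurko's theorem on patterns.

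### What is new

Our proof needs none of this machinery and uses no result of [1] or [8]. It consists of two statements.

**Theorem 2.** *Let $\mathcal F$ be any finite family of $k$-graphs, and write $\pi_\ell(\mathcal F)=1-c^{-s}$ with $c\ge1$. For every sufficiently large integer $q$ there is a single $k$-graph $F$ with $\pi_\ell(F)=1-(q+c)^{-s}$.*

**Theorem 3.** *For every number field $K\subset\mathbb R$ there is a finite family $\mathcal F$ of $k$-graphs with $\pi_\ell(\mathcal F)=1-c^{-s}$, where $c\ge 1$ and $\mathbb Q(c)=K$.*

Theorem 2 is new in this generality. It was known for one-member families [1], and in the three restricted settings of [8]. Section 2 proves it for all $k,\ell$ at once, using the pigeonhole principle, Kőnig's theorem and Markov's inequality. We prove Theorem 3 with one construction for $s\ge2$ (Section 3) and one for $s=1$ (Section 4).

*Proof of Theorem 1.* Take $c$ from Theorem 3 and apply Theorem 2. For each embedding $\sigma:K\to\mathbb C$ other than the inclusion, we have $\sigma(c)\ne c$, so the polynomials $(X+\sigma(c))^s$ and $(X+c)^s$ differ. For large $q$, no such $\sigma$ therefore fixes $(q+c)^s$. Hence $1-(q+c)^{-s}$ generates $K$, and it tends to $1$ from below. ∎

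**Borrowed ideas.** The plan of adding independent classes and forbidding a categorical product follows [8]. So do the uses of interpolation at conjugate points, translation orbits, coloured anchors, and minima of rational functions with real poles. Growing an edge inside an independent set one vertex at a time is the idea behind the tree suspensions of [1]. Prescribing the links of monochromatic sets, in particular by a cyclic successor rule, goes back to [5, 6]. The minimal-support argument for Lagrangians is as in [3].

### Standard tools

**(T1)** If $F$ has a homomorphism to every member of a finite family $\mathcal W$, then $\pi_\ell(F)\le\pi_\ell(\mathcal W)$. Indeed, replacing all members of a family by their $t$-fold blow-ups does not change $\pi_\ell$ [5, Proposition 1.6].

**(T2)** For $\eta>0$ and $m\ge m_0(k,\eta)$, every $k$-graph $H$ with at least $m$ vertices has an $m$-set $A$ with $\bar\delta(H[A])\ge\bar\delta(H)-\eta$. This follows by random sampling [5, Lemma 2.2].

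**(T3)** Let $d=[K:\mathbb Q]$, let $\sigma$ range over the $d$ embeddings $K\to\mathbb C$, and let $\iota$ be the inclusion. The image of $K$ is dense in the real vector space $\{(z_\sigma):z_{\bar\sigma}=\overline{z_\sigma}\}$, because a $\mathbb Q$-basis of $K$ maps to an $\mathbb R$-basis. The generators of $K$ are also dense, since the other elements lie in finitely many proper subspaces.

We also use the following observation. Consider a notion of colouring, with a fixed finite set of colours, that passes to subgraphs and under which edgeless graphs are colourable.

**Anchor principle.** *Let $\beta<1$, and suppose there are colourable $n$-vertex $k$-graphs with $\bar\delta\ge\beta-o(1)$. Suppose also that there is a constant $B$ with the following property. For every $\eta>0$, every sufficiently large $H$ with $\bar\delta(H)\ge\beta+\eta$ has a set $A$, with $|A|\le B$, such that each colouring of $H[A]$ fails to extend to $H[A\cup X]$ for some $X$ with $|X|\le B$. Then $\beta=\pi_\ell(\mathcal F)$ for a finite family $\mathcal F$.*

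Indeed, $A$ together with one set $X$ for each colouring of $H[A]$ spans a non-colourable subgraph whose order is at most a constant $B'$. Take $\mathcal F$ to be all non-colourable $k$-graphs of order at most $B'$.

## 2. From a finite family to a single hypergraph

We prove Theorem 2. Let $\kappa_t$ be the $\ell$-degree density of the $t$-clique, that is, the complete $k$-graph on $t$ vertices. Averaging gives $\kappa_t\le1-\binom tk^{-1}<1$.

Let $L$ be the largest order of a member of $\mathcal F$. Choose a positive integer $C$ with $\kappa_L\le1-C^{-s}$, and put
$$M=2C+2^s,\qquad R=4LM.$$
Let $q\ge2M$ be large enough that $\theta=1/(q+c)$ satisfies $\kappa_R\le1-\theta^s$. Put $D=\ell(q+1)^{R^2}$.

Call a vertex colouring with colours $0,1,\dots,q$ *good* if class $0$ is $\mathcal F$-free and no other class contains an edge. A good colouring has no monochromatic $L$-clique.

Take $q$ independent classes of size $\lfloor\theta n\rfloor$, put an extremal $\mathcal F$-free $k$-graph on the remaining $(c\theta+o(1))n$ vertices, and add every $k$-set that meets at least two classes. This $k$-graph has a good colouring. It also has $\bar\delta\ge1-\theta^s-o(1)$, since $c^{-s}(c\theta)^s=\theta^s$. It therefore suffices to find an $F$ that has no good colouring and satisfies $\pi_\ell(F)\le1-\theta^s$.

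### Step 1: the hypergraph $F$

Let $H$ be an $n$-vertex $k$-graph and let $S$ be a tuple of at most $k$ vertices. Write $m(S)$ for the probability that $S$, followed by $k-|S|$ independent uniform vertices, does not list an edge. Thus $m(S)=\mathbb E_v\,m(Sv)$ when $|S|<k$.

Call $H$ a *host* if $n\ge2k/\theta$ and the following hold.

- **(H1)** $m(S)<\theta^s$ for every tuple $S$ of $\ell$ distinct vertices.
- **(H2)** Every set of at least $c\theta n$ vertices contains a member of $\mathcal F$, and every set of at least $C\theta n$ vertices contains an $L$-clique.
- **(H3)** $H$ contains $D$ disjoint $R$-cliques.

For fixed $\eta>0$, every large $H$ with $\bar\delta(H)\ge1-\theta^s+\eta$ is a host. Condition (H1) is immediate. For fixed $\gamma>0$, a set $U$ of at least $\gamma n$ vertices satisfies
$$\bar\delta(H[U])\ge1-(\theta^s-\eta)\gamma^{-s}-o(1),$$
which gives (H2). The cliques in (H3) can be chosen greedily because $\kappa_R\le1-\theta^s$.

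For a tuple $S$ in a host with $|S|<k$, and a weight $b\in\{\frac12,1,2^{s-1}\}$, define the *exceptional set*
$$X(S,b)=\begin{cases}\text{the set of entries of }S,&|S|<\ell,\\ \{v:\ m(Sv)>m(S)/(b\theta)\},&|S|\ge\ell.\end{cases}$$
The bound $n\ge2k/\theta$ in the first case, and Markov's inequality in the second, give
$$|X(S,b)|\le b\theta n.\tag{1}$$

In each host choose sets $V^0\subseteq V^1\subseteq\dots\subseteq V^{qk}$ as follows. Let $V^0$ be the union of the cliques in (H3). Given $V^t$, consider all sets
$$U=V(H)\setminus\bigcup_{a=1}^qX(S_a,b_a),$$
where the $b_a$ are weights and the $S_a$ are tuples from $V^t$ of length less than $k$, possibly empty. For each such $U$, choose a copy of a member of $\mathcal F$ in $U$ if there is one, and an $L$-clique in $U$ if there is one. Add all the chosen vertices to $V^t$ to obtain $V^{t+1}$.

The size of $V^{qk}$ is bounded independently of $H$. We can therefore choose finitely many hosts $H_1,\dots,H_N$ whose subgraphs $W_i=H_i[V_i^{qk}]$ represent all the isomorphism types that arise. Let
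$$F=W_1\times\dots\times W_N.$$
Here a $k$-set of the Cartesian product is an edge when each of its projections is an edge. Every host contains some $W_i$, so (T1) gives $\pi_\ell(F)\le1-\theta^s$.

Suppose from now on that $F$ has a good colouring.

### Step 2: many colours with the same projections

A *root* is an $\ell$-tuple of vertices of $F$, all of one nonzero colour, whose projection to each factor has distinct entries. Call $I\subseteq[N]$ *shared* if there are roots of $2M$ different colours whose projections to $W_i$ coincide for each $i\in I$. Subsets of shared sets are shared.

**Claim.** *For every $I\subseteq[N]$, either $I$ or its complement is shared.*

*Proof.* For $j\in[D]$, let $v_{i,j,1},\dots,v_{i,j,R}$ be the $j$th clique in $V_i^0$. Map a cell $(x,y)\in[R]^2$ to the vertex of $F$ whose $i$th coordinate is $v_{i,j,x}$ for $i\in I$ and $v_{i,j,y}$ for $i\notin I$. Each $j$ thus gives a colouring of the grid $[R]^2$. By the choice of $D$, some $\ell$ values of $j$ give the same colouring. With these values, every cell of nonzero colour yields a root. Roots from one row agree on $I$, and roots from one column agree off $I$. It suffices to find a line (a row or a column) with more than $2M$ colours.

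Any $L$ cells in distinct rows and distinct columns give an $L$-clique in $F$, so they are not monochromatic. By Kőnig's theorem, the cells of each colour are covered by at most $L-1$ lines. If colour $a$ appears in $n_a$ lines, then each line has at most $n_a$ cells of that colour. Hence
$$R^2\le(L-1)\sum_an_a.$$
There are $2R$ lines, so one of them has at least $R/(2L-2)>2M$ colours. ∎

In particular, the empty set is shared. Let $p\in[N]$ be largest such that $\{i:i<p\}$ is shared. Then $\{i:i>p\}$ is also shared: it is empty if $p=N$, and otherwise its complement is not shared.

We can therefore choose $M$ *left* colours with roots that agree in all coordinates $i<p$, and $M$ other, *right* colours with roots that agree in all coordinates $i>p$.

### Step 3: growing a monochromatic edge

For each colour $a\in[q]$ we maintain a tuple $S_a$ of vertices of that colour, and write $S_a^i$ for its projection to $W_i$. Initially $S_a$ is the chosen root if $a$ is left or right, and is empty otherwise.

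If $a$ is left and $i<p$, or if $a$ is right and $i>p$, put
$$b_{a,i}=\begin{cases}2^{s-1},&|S_a|=\ell,\\ 1/2,&|S_a|>\ell.\end{cases}$$
In all other cases put $b_{a,i}=1$.

At the start of round $t=1,2,\dots$, all the tuples have length less than $k$ and entries in $\prod_iV_i^{t-1}$. Let
$$U_i=V(H_i)\setminus\bigcup_{a=1}^qX(S_a^i,b_{a,i}).$$
By (1), $U_p$ contains a proportion at least $1-q\theta=c\theta$ of the vertices of $H_p$.

For $i<p$, the left colours whose tuples are still roots all have *the same* exceptional set. The other left colours have weight $1/2$. So the proportion removed from $H_i$ is at most
$$\bigl(2^{s-1}+M/2+q-M\bigr)\theta=(q-C)\theta\le1-C\theta.$$
The same holds for $i>p$, using the right colours.

By (H2) and the definition of $V_i^t$, the set $U_p\cap V_p^t$ contains a copy of some $G\in\mathcal F$. Every other $U_i\cap V_i^t$ contains an $L$-clique, and hence also a copy of $G$. Together these embeddings give a copy of $G$ in $F$ inside $\prod_i(U_i\cap V_i^t)$. One of its vertices has a nonzero colour $a$. Append this vertex to $S_a$, which ends the round.

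Within $qk$ rounds some $S_a$ reaches length $k$, and we stop. Fix a coordinate $i$. The first $\ell$ entries of $S_a^i$ are distinct, so their $m$-value is below $\theta^s$ by (H1). Each of the next $s$ entries multiplied the $m$-value by at most $1/(b\theta)$, where $b$ was the current weight. These $s$ weights have product $1$. Hence $m(S_a^i)<1$, which for a $k$-tuple means that it lists an edge.

This holds for every $i$, so $S_a$ is an edge of $F$ in colour $a\ne0$. This contradiction proves Theorem 2. ∎

## 3. Finite families when $s\ge2$

Put $r=s+1\ge3$. We delete a few edges from a complete $r$-graph to control the arithmetic of its Lagrangian. Because so few edges are deleted, concavity will identify the maximum.

For $y=(y_1,\dots,y_d)$, write
$$\Sigma=\sum_iy_i,\qquad g_0=\binom r2\Sigma^{r-2}\sum_iy_i^2,\qquad \mathbf 1=(1,\dots,1).$$

**Lemma 4.** *Let $\varepsilon>0$ be rational. Arbitrarily close to $g=g_0+\varepsilon\Sigma^r$ there is a rational form $f$ of degree $r$ such that $\nabla f(p)=rb^s\mathbf 1$ for some positive probability vector $p$ and some positive generator $b$ of $K$.*

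*Proof.* Take any basis $(p_\sigma)$ of $\mathbb C^d$, indexed by the embeddings of $K$, and any numbers $b_\sigma$. Let $t_\sigma$ be the dual linear forms, and put $\xi_\sigma=rb_\sigma^s\mathbf 1-\nabla g(p_\sigma)$. Using the bilinear dot product, define
$$h(y)=\sum_\sigma t_\sigma(y)^{r-1}\Bigl(\xi_\sigma\cdot y-\frac{r-1}r(\xi_\sigma\cdot p_\sigma)\,t_\sigma(y)\Bigr).\tag{2}$$
Since $r-1\ge2$, only the summand indexed by $\sigma$ contributes to $\nabla h(p_\sigma)$, and it contributes $\xi_\sigma$. Thus $\nabla(g+h)(p_\sigma)=rb_\sigma^s\mathbf 1$. The form $h$ depends continuously on the data $(p_\sigma,b_\sigma)$.

We first choose data that make $h$ small. Let $u=\mathbf 1/d$. On the hyperplane $\Sigma=1$,
$$\nabla g(y)=r\,w(y)\mathbf 1+r(r-1)(y-u),\qquad w(y)=\varepsilon+\frac{r-1}d+\binom{r-1}2\sum_iy_i^2.$$
Choose a basis $(v_\sigma)_{\sigma\ne\iota}$ of the hyperplane $\Sigma=0$ with $v_{\bar\sigma}=\overline{v_\sigma}$. Put $p_\iota=u$, and $p_\sigma=u+Tv_\sigma$ for $\sigma\ne\iota$, where $T$ is large. Choose $b_\sigma$ with $b_\sigma^s=w(p_\sigma)$ and $b_{\bar\sigma}=\overline{b_\sigma}$, taking the positive root for real $\sigma$.

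Then $\xi_\sigma=-r(r-1)(p_\sigma-u)$, so the summand indexed by $\iota$ vanishes. In the other summands, $t_\sigma=O(1/T)$, $\xi_\sigma=O(T)$ and $\xi_\sigma\cdot p_\sigma=O(T^2)$. The coefficients of $h$ are therefore $O(T^{2-r})$, which tends to $0$.

Fix a large $T$. By (T3), we can approximate these data by $(\sigma(p),\sigma(b))$, where $p\in K^d$ is a positive probability vector and $b$ is a positive generator of $K$. The form $h$ remains small. Its coefficients are now rational, because every automorphism of $\overline{\mathbb Q}$ permutes the summands in (2). Take $f=g+h$. ∎

For an $r$-graph $\Gamma$ on $[N]$, define the symmetric multilinear form
$$\Gamma(x^1,\dots,x^r)=\sum x^1_{i_1}\cdots x^r_{i_r},$$
where the sum is over the ordered tuples that list an edge. For probability vectors, this is the probability that independent vertices with these distributions form an edge. Write $\Gamma(x)=\Gamma(x,\dots,x)$, and let $e_i$ be the unit vectors. Let $J$ be the complement of $\Gamma$, and let $\Delta$ be the maximum vertex degree of $J$.

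**Lemma 5.** *For every sufficiently small $\eta>0$ there are an $r$-graph $\Gamma$, a positive probability vector $a$ on its vertices, and $\mu>0$ such that:*

1. *$\mathbb Q(\mu^{1/s})=K$;*
2. *$\mu\le\eta$ and $\Delta\mu^{r-2}\le\eta$;*
3. *$\Gamma(e_i,a,\dots,a)=1-\mu$ and $a_i\le\mu$ for every vertex $i$;*
4. *on probability vectors $x$, both $\Gamma(x)$ and $\Gamma(a,x,\dots,x)$ have maximum $1-\mu$, attained only at $a$.*

*Proof.* Implicit constants depend only on $r$ and $d$. Take a small rational $\varepsilon$. By Lemma 4, choose $f,p,b$ so that every monomial of degree $r$ has coefficient in $(0,2r!\,\varepsilon)$ in $f-g_0$.

*Construction.* The vertex set is $[d]\times\mathbb Z_n$, on which $\mathbb Z_n$ acts by translation. For $y\in\mathbb R^d$, let $\tilde y$ give weight $y_i/n$ to each vertex $(i,j)$. The complete $r$-graph $\Lambda$ on this set satisfies, coefficientwise,
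$$\Lambda(\tilde y)=\Sigma^r-g_0/n+O(n^{-2}).$$

An $r$-set fixed by a nonzero translation is a union of at most $r/2$ cosets of a subgroup of order at most $r$. There are $O(n^{r/2})$ such sets, and deleting them changes the coefficients by $O(n^{-r/2})=o(1/n)$. Each remaining orbit of $r$-sets contributes exactly $r!\,n^{1-r}$ to one coefficient.

Let $n$ be a large and sufficiently divisible $s$th power. Since $r\ge3$, each coefficient of $\Sigma^r-f/n$ is a positive integer multiple of $r!\,n^{1-r}$. It is less than the remaining orbits supply, because $f-g_0$ has positive coefficients. Some union $\Gamma$ of orbits therefore satisfies
$$\Gamma(\tilde y)=\Sigma^r-f(y)/n.\tag{3}$$

Put $a=\tilde p$ and $\mu=b^s/n$. Part 1 holds because $n$ is an $s$th power. Euler's identity gives $b^s=f(p)=O(1)$, so $\mu=O(1/n)$. The complement $J$ has $O(\varepsilon n^{r-1})$ edges and is translation invariant, so $\Delta=O(\varepsilon n^{r-2})$. This gives part 2 for small $\varepsilon$ and large $n$.

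By translation invariance, the partial derivatives of $\Gamma$ at $a$ are constant on each set $\{i\}\times\mathbb Z_n$. Differentiating (3) at $p$ thus gives the equality in part 3. The inequality follows from $\Gamma(e_i,a,\dots,a)\le1-a_i$.

*The maximum.* Let $x$ maximize either function in part 4, and suppose $x_i>0$. By the Lagrange condition and Euler's identity, replacing one argument $x$ by $e_i$ leaves the value unchanged. Another argument $x$ remains, since $s\ge2$, so the value is at most $1-x_i$. It is also at least $\Gamma(a)=1-\mu$. Hence $x$ lies in the convex set $\Omega$ of probability vectors with all entries at most $\mu$.

By part 3, $a$ lies in $\Omega$ and is a critical point of both functions on the simplex. It remains to show that both are strictly concave on $\Omega$. For this it suffices that
$$\Gamma(z^1,\dots,z^{r-2},v,v)<0\tag{4}$$
whenever $z^1,\dots,z^{r-2}\in\Omega$, $v\ne0$ and $\sum_iv_i=0$.

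Choose independent vertices with distributions $z^1,\dots,z^{r-2}$, and let $Z$ be the set they form. Then $|Z|=r-2$ with probability $1-O(\mu)$, and $\mathbb E\sum_{i\in Z}v_i^2=O(\mu)\|v\|^2$. Using $\sum_iv_i=0$ and Cauchy–Schwarz, we get
$$\Lambda(z^1,\dots,z^{r-2},v,v)=\mathbb E\Bigl[\mathbf 1_{|Z|=r-2}\Bigl(\bigl(\sum_{i\in Z}v_i\bigr)^2+\sum_{i\in Z}v_i^2-\|v\|^2\Bigr)\Bigr]\le-(1-O(\eta))\|v\|^2.$$
The quadratic form $J(z^1,\dots,z^{r-2},v,v)$ has a symmetric nonnegative matrix with row sums at most $(r-1)!\,\Delta\mu^{r-2}$. Its absolute value is therefore $O(\eta)\|v\|^2$. Since $\Gamma=\Lambda-J$, inequality (4) follows. ∎

*Proof of Theorem 3 for $s\ge2$.* Fix $\Gamma$ on $[N]$, $a$ and $\mu$ from Lemma 5, with $\eta$ small. A *colouring* of a $k$-graph is a map from its vertices to $[N]$ that obeys the following rule:

> If an edge is $S\cup T$, where $S$ is an $\ell$-set all of colour $i$ and $|T|=s$, then $i$ and the colours of the vertices of $T$ are $r$ distinct colours forming an edge of $\Gamma$.

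We verify the anchor principle with $\beta=1-\mu$. This suffices, since $c=\mu^{-1/s}$ generates $K$.

**Lower bound.** Take colour classes of sizes $(a_i+o(1))n$, and include every $k$-set that obeys the rule. By part 3 of Lemma 5, a monochromatic $\ell$-set has normalized degree $1-\mu+o(1)$.

Now let $S$ be an $\ell$-set with at least two colours, so that $\ell\ge2$. Add $s$ random vertices one at a time, and call a new vertex a *repeat* if its colour has already occurred. Each is a repeat with conditional probability at most $k\mu+o(1)$. Two or more repeats thus have probability $O_k(\mu^2)$.

Suppose that there is at most one repeat and that we obtain a non-edge. A non-edge contains a monochromatic $\ell$-set, so it has at most $r$ colours. Hence there is exactly one repeat, $S$ has exactly two colours, and these two colours together with the $r-2$ new ones form an edge of $J$. This has probability $O_k(\mu\cdot\Delta\mu^{r-2})$.

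In total, $S$ misses a proportion $O_k(\eta\mu)<\mu$ of its extensions, as required.

**The anchor.** Let $H$ be large, with $\bar\delta(H)$ exceeding $1-\mu$ by a fixed margin. By part 4 of Lemma 5 and compactness, there is $\rho>0$ such that every probability vector $x$ with $\Gamma(x)\ge1-\mu-2\rho$ has all entries at least $\rho$. Let $m$ be a large constant, independent of the margin. By (T2), choose an $m$-set $A$ with $\bar\delta(H[A])\ge1-\mu-\rho$.

Let $\chi$ be a colouring of $H[A]$, with colour frequencies $x$. If colour $i$ is used at least $\ell$ times, the degree of an $\ell$-set of that colour gives
$$\Gamma(e_i,x,\dots,x)\ge1-\mu-\rho-O(1/m).$$
The other colours have total frequency at most $N\ell/m$. Averaging with weights $x_i$ gives $\Gamma(x)\ge1-\mu-2\rho$. So every colour $i$ is used at least $\rho m\ge\ell$ times, and we can fix an $\ell$-set $S_i\subseteq A$ of colour $i$.

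**A bounded obstruction to $\chi$.** For probability vectors $z$ on $V(H)$, put
$$\Phi(z)=s!\sum_{i=1}^Na_i\sum_{\substack{|T|=s\\ S_i\cup T\in E(H)}}\ \prod_{v\in T}z_v.$$
The uniform vector gives $\Phi>1-\mu$. Take a maximizer $z$ with minimal support $Z$. Any two vertices of $Z$ lie in a common set $T$ occurring in this sum. Otherwise $\Phi$ would be affine as weight moves between them, and we could reduce the support.

If $|Z|>N$, let $X$ consist of $N+1$ vertices of $Z$ and one such $T$ for each pair of them. An extension of $\chi$ to $A\cup X$ would give these $N+1$ vertices distinct colours, which is impossible.

If $|Z|\le N$, let $X=Z$. Given an extension of $\chi$ to $A\cup X$, let $x'_j$ be the total $z$-weight of colour $j$. The colouring rule gives $\Gamma(a,x',\dots,x')\ge\Phi(z)>1-\mu$, contrary to part 4 of Lemma 5.

In both cases $X$ has bounded size and $\chi$ does not extend to $A\cup X$. ∎

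## 4. Finite families when $s=1$

Here the density comes from the following minimization problem.

**Lemma 6.** *There are positive integers $a_1,\dots,a_d,b_1,\dots,b_d$ such that the minimum $\omega$ of $x_0+\dots+x_d$, over positive reals satisfying*
$$\frac{a_j}{x_0}+\frac{b_j}{x_j}\le1\qquad(1\le j\le d),\tag{5}$$
*is attained and generates $K$.*

*Proof.* Let $T$ be a large integer. Assign centres $z_\sigma\in\{T,2T,\dots,dT\}$ to the embeddings of $K$. Complex conjugate embeddings share a centre, the centres are otherwise distinct, and $z_\iota$ is the largest.

By (T3), choose $t\in K$ whose conjugates are within $1/T$ of the following points: $z_\sigma+1$ for each real embedding, and $z_\sigma\pm\mathrm i$ for each nonreal pair. Let $\alpha_1,\dots,\alpha_d$ list the integers $z_\sigma$ for the real embeddings and $z_\sigma\pm2$ for the nonreal pairs. Consider the linear system
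$$\sum_{j=1}^d\frac{\rho_j}{(\sigma(t)-\alpha_j)^2}=1\qquad\text{for all }\sigma.\tag{6}$$
As $T\to\infty$, its matrix tends to a block diagonal matrix with invertible blocks
$$(1)\qquad\text{and}\qquad\frac1{25}\begin{pmatrix}3+4\mathrm i&3-4\mathrm i\\3-4\mathrm i&3+4\mathrm i\end{pmatrix}.$$
For large $T$ the matrix is therefore invertible, so the numbers $(t-\alpha_j)^{-2}$ form a $\mathbb Q$-basis of $K$. The solution $(\rho_j)$ gives the coordinates of $1$ in this basis, so it is rational. It is positive and bounded, because each $\rho_j$ tends to $1$ or $25/6$.

The function
$$V(x)=x+\sum_j\frac{\rho_j}{x-\alpha_j}$$
is convex for $x>\max_j\alpha_j=z_\iota$. By (6) we have $V'(t)=0$, so its minimum there is $V(t)$. Moreover $\sigma(V(t))=z_\sigma+O(1)$. For large $T$, no $\sigma\ne\iota$ fixes $V(t)$, so $V(t)$ generates $K$.

Choose a positive integer $m$ such that all $b_j=m\rho_j/\alpha_j$ are integers, and put $a_j=m\alpha_j$. With $x_0=mx$, the constraints (5) say that $x>z_\iota$ and $x_j\ge b_j+m\rho_j/(x-\alpha_j)$. Hence $\omega=mV(t)+\sum_jb_j$. ∎

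*Proof of Theorem 3 for $s=1$.* We use three kinds of colours.

- There are *main* colours $0,1,\dots,d$.
- For each $j\in[d]$ there are $a_j$ *labels* with tail $j$ and head $0$, and $b_j$ labels with tail $0$ and head $j$.
- There are at least $3k$ *plain* colours, enough to arrange all the colours in a cycle with no two non-plain colours adjacent.

Fix such a cycle, and write $i^+$ for the successor of colour $i$. Let $N$ be the total number of colours, and put $W=\omega+N-d-1$.

A $(k-1)$-set has *type* $(i,j)$ if it consists of $k-2$ vertices of colour $i$ and one further vertex of colour $j$. The following types are *restricted*, each with a prescribed completing colour:
$$(i,i)\mapsto i^+,\qquad(i,i^+)\mapsto i,\qquad(e,\operatorname{tail}e)\mapsto\operatorname{head}e.$$
Here $i$ is any colour and $e$ is any label. These types are distinct as multisets of colours, also when $k=3$.

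A pair of vertices *carries* the label $e$ if its colours are the tail and head of $e$, and it forms an edge with some $k-2$ vertices of colour $e$. A vertex colouring of a $k$-graph is *legal* if:

- **(R1)** whenever an edge contains a restricted $(k-1)$-set, its remaining vertex has the prescribed colour;
- **(R2)** no pair carries two labels.

We verify the anchor principle for legal colourings with $\beta=1/W$. This suffices, since $c=W/(W-1)$ generates $K$.

**Lower bound.** Let $(x_j)$ be optimal in Lemma 6. By (5), every $x_j>1$. Take $(x_j/W+o(1))n$ vertices of main colour $j$, and $(1/W+o(1))n$ vertices of each other colour.

Independently assign at most one label to each pair of vertices with colours $0$ and $j\in[d]$. Each label $e$ with these ends is assigned with probability $1/x_{\operatorname{head}e}$, which is possible by (5). Take as edges:

- (a) all sets of $k-1$ vertices of a colour $i$ and one vertex of colour $i^+$;
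- (b) each pair assigned a label $e$, together with any $k-2$ vertices of colour $e$;
- (c) all $k$-sets with no restricted subset.

Edges of kinds (a) and (c) obey (R1). So do those of kind (b), whose only restricted subset has type $(e,\operatorname{tail}e)$. A pair can carry a label only through an edge of kind (b), so (R2) holds.

A set of type $(i,i)$ or $(i,i^+)$ is completed by all other vertices of its prescribed colour. By Chernoff's inequality, with high probability every set of type $(e,\operatorname{tail}e)$ has $(1/W+o(1))n$ neighbours.

For an unrestricted $(k-1)$-set $S$, choose a plain colour that is neither equal nor adjacent to any colour in $S$. Restricted types involving a plain colour use only equal or adjacent colours. So every vertex of the chosen colour completes $S$ to an edge of kind (c). Thus $\bar\delta\ge1/W-o(1)$.

**No legal colouring above $1/W$.** Let $H$ have $n$ vertices, with $n$ large and $\delta:=\delta_{k-1}(H)>n/W$. Start with any $kN$ vertices. Then, $N$ times, add $k-1$ neighbours of every $(k-1)$-subset of the current set. This gives a set $A_0$ of bounded size.

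In a legal colouring of $H[A_0]$, some $k-1$ of the initial vertices share a colour. Following the rule $(i,i)\mapsto i^+$ around the cycle shows that every colour appears at least $k-1$ times in $A_0$.

Suppose that all of $H$ has a legal colouring. By the same rule, every colour class has at least $\delta$ vertices. Write the size of main class $j$ as $y_j\delta$. For each label $e$, every vertex of colour $\operatorname{tail}e$ lies in at least $\delta$ pairs carrying $e$, by (R1). Rule (R2) now gives
$$a_jy_j\delta^2+b_jy_0\delta^2\le y_0y_j\delta^2.$$
So $(y_j)$ satisfies (5), and $n\ge(\omega+N-d-1)\delta=W\delta$, a contradiction.

**A bounded obstruction.** For each $(k-2)$-set $T\subseteq A_0$, choose a maximal collection of vertices $v\notin T$ for which the sets $T\cup\{v\}$ have pairwise disjoint neighbourhoods. It has fewer than $W$ members. Add all these vertices to $A_0$ to obtain a bounded set $A$.

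By maximality, for each $v\notin A$ and each such $T$ there are $v'\in A$ and a vertex $w$ such that $T\cup\{v,w\}$ and $T\cup\{v',w\}$ are edges. Let $X_v$ consist of $v$ and one such $w$ for each $T$.

Let $\chi$ be a legal colouring of $H[A\cup X_v]$. For any colour $i$, choose $T\subseteq A_0$ all of colour $i$. By (R1),
$$\chi(v)=i\iff\chi(w)=i^+\iff\chi(v')=i.$$
Thus the colours on $A$ determine the colour of $v$.

Now fix a legal colouring of $H[A]$. If it fails to extend to some $A\cup X_v$, we are done. Otherwise it determines a colour for every vertex of $H$. The resulting colouring is not legal, so it violates (R1) or (R2) on a set $Y$ of at most $2k$ vertices. The colouring of $A$ then does not extend to the bounded set $A\cup\bigcup_{v\in Y\setminus A}X_v$.

This verifies the anchor principle and completes the proof of Theorem 3, and hence of Theorem 1. ∎
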